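\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ex}{\mathrm{ex}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{propo}[thrm]{Proposition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Tur\'an problems for linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear forest is a uniform hypergraph whose edges can be ordered so that each has at most one vertex in the union of the earlier ones. Let $\sigma(F)$ be the least size of a set that meets every edge of $F$ exactly once. Kostochka, Mubayi and Verstra\"ete proved that $\ex_3(n,F)=(\sigma(F)-1+o(1))\binom n2$ when $F$ is the expansion of a fixed graph forest.

We show that for every $r\ge3$, every $r$-uniform linear forest $F$ with $k$ edges and every $n$,
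\[ \ex_r(n,F)\le(\sigma(F)-1)\binom{n}{r-1}+O_r(k^2n^{r-2}). \]
This is tight up to a factor depending only on $r$ for every such $F$ with $k\ge2$ and all $n\ge rk$. We also prove stability in the same generality, and an exact result for a class of critical forests. Two constructions give negative answers to a question of Kostochka, Mubayi and Verstra\"ete and a question of Liu, Song and Yuan.
\end{abstract}

\section{Introduction}

An {\em $r$-graph} is a family of $r$-element sets, called edges. The Tur\'an number $\ex_r(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices. An $r$-graph is a {\em linear tree} if its edges can be ordered so that each edge after the first has exactly one vertex in the union of the earlier edges. A {\em linear forest} is a vertex-disjoint union of linear trees. The best studied examples are the {\em expansions} $G^+$ of graph forests $G$, in which every edge of $G$ receives $r-2$ new vertices of its own. In a general linear tree, however, all $r$ vertices of an edge may lie in further edges.

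A {\em crosscut} of $F$ is a set of vertices meeting every edge exactly once~\cite{FF}. Let $\sigma(F)$ be the least size of a crosscut, and $\tau(F)\le\sigma(F)$ the least size of a vertex cover. For a linear forest $F$ with $k$ edges and $\sigma=\sigma(F)$ there are two simple lower bounds:
\begin{equation}\label{lower}
\ex_r(n,F)\ge(\sigma-1)\binom{n-\sigma+1}{r-1}\qquad\mbox{and}\qquad \ex_r(n,F)\ge\binom k2\binom{n-k}{r-2}.
\end{equation}
For the first, take the $r$-sets with exactly one vertex in a fixed set of size $\sigma-1$. For the second, take the $r$-sets with exactly two vertices in a fixed $k$-set. A copy of $F$ would leave an acyclic graph with $k$ edges on that $k$-set, which is impossible.

The first bound is asymptotically tight for the expansion of a fixed forest. This was proved by F\"uredi~\cite{Furedi} for $r\ge4$ and by Kostochka, Mubayi and Verstra\"ete~\cite{KMV2} for $r=3$. For $r\ge4$, F\"uredi and Jiang~\cite{FJ} obtained the error term $O_F(n^{r-2})$, stability and some exact results for hypertrees with two vertices of degree one in every edge. Hou and Wang~\cite{HW} recently gave further exact results for $r\ge5$. For $r=3$, exact results for paths are in~\cite{KMV1}, and Liu, Song and Yuan~\cite{LSY} proved stability and some exact results for the trees $G$ in which a color class is a minimum crosscut of $G^+$.

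In all of these theorems the forest is fixed. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} allow it to grow, for expansions of bounded degree and sufficiently large uniformity. For stars, the order of magnitude $k^2n^{r-2}$ is due to Chung and Frankl~\cite{CF} when $r=3$, and to Brada\v{c}, Buci\'c and Sudakov~\cite{BBS} for general $r$.

\subsection{Results}

Our main result applies to all linear forests, with no relation required between $k$ and $n$.

\begin{thrm}\label{main} {\bf (Main Result)}
For every $r\ge3$ there is a constant $C_r$ such that every $r$-uniform linear forest $F$ with $k$ edges satisfies, for all $n$,
\[ \ex_r(n,F)\le(\sigma(F)-1)\binom{n}{r-1}+C_rk^2n^{r-2}. \]
\end{thrm}

Together with (\ref{lower}), this shows that for all $k\ge2$ and $n\ge rk$,
\[ \ex_r(n,F)=\Theta_r\big((\sigma-1)n^{r-1}+k^2n^{r-2}\big). \]
Moreover, if $\sigma\ge2$, then $\ex_r(n,F)\sim(\sigma-1)\binom n{r-1}$ whenever $k^2=o(\sigma n)$. For paths, and more generally for linear forests of bounded degree, this is the range $k=o(n)$. If instead $k^2/(\sigma n)\to\infty$ and $n\ge rk$, then the formula fails for every $F$, by (\ref{lower}). For a fixed expansion and $r=3$, Theorem~\ref{main} replaces the error $o(n^2)$ in~\cite{KMV2} by $O(n)$.

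Mubayi and Verstra\"ete~\cite{MV} asked for stability and exact versions of the theorem on expansions of forests. We prove Theorem~\ref{main} in the following stronger form, which gives stability with linear dependence on the number of missing edges.

\begin{thrm}\label{stable}
For every $r\ge3$ there are $c_r,C_r>0$ with the following property. If $F$ is an $r$-uniform linear forest with $k$ edges and $H$ is an $F$-free $r$-graph on $n$ vertices, then there is a set $A_0$ of at most $\sigma(F)-1$ vertices such that
\[ |H|+c_r|H-A_0|\le(\sigma(F)-1)\binom{n}{r-1}+C_rk^2n^{r-2}. \]
\end{thrm}

Call $F$ {\em leaf-critical} if some edge contains two vertices of degree one, one of which belongs to a minimum crosscut. Expansions of paths of odd length are examples.

\begin{thrm}\label{exact}
For every $r\ge3$ there is $C_r$ such that if $F$ is a leaf-critical $r$-uniform linear forest with $k$ edges and $n\ge C_rk^2$, then
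\[ \ex_r(n,F)\le\binom nr-\binom{n-\sigma(F)+1}{r}. \]
Equality holds if and only if $\tau(F)=\sigma(F)$. In that case the only extremal $r$-graph consists of all $r$-sets meeting a set of $\sigma(F)-1$ vertices.
\end{thrm}

Two natural extensions of these theorems are false. Kostochka, Mubayi and Verstra\"ete~\cite[Question 3]{KMV3} asked whether $\ex_3(n,G^+)\sim(\sigma(G^+)-1)\binom n2$ for every graph $G$ of tree-width two. Liu, Song and Yuan~\cite{LSY} asked whether, for $r=3$, the formula in Theorem~\ref{exact} holds for every expanded tree with $\tau=\sigma$ in which the deletion of some edge lowers $\sigma$. For $r\ge4$ it does~\cite{FJ}.

\begin{propo}\label{examples} Let $r=3$.

{\rm (a)} For every $D\ge1$ there is a graph $G$ with exactly one cycle such that $\sigma(G^+)\le6$ and $\ex_3(n,G^+)\ge(D/4-o(1))\binom n2$.

{\rm (b)} There is a tree $G$ with an edge $e$ such that $\tau(G^+)=\sigma(G^+)=3$, $\sigma((G-e)^+)=2$, and $\ex_3(n,G^+)\ge\binom n3-\binom{n-2}3+3n-60$ for $n\ge8$.
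\end{propo}

To prove Theorem~\ref{stable} we separate a small set $A$ of vertices that lie in many pairs of large degree. Each other vertex receives a weight, which measures how far it is from having $\sigma-1$ usable neighbors in $A$. Positive weights cost edges meeting $A$, and we show that the edges avoiding $A$ cannot repay this cost. Deleting sets of small degree is a device from~\cite{KMV1,KMV2}. We also adapt the permutation argument by which GPT-6 Astra proved the Erd\H{o}s--S\'os Conjecture; see~\cite{RS} for an exposition and~\cite{MVK} for its extension to tight trees.

Sections~\ref{trees} and~\ref{cores} contain the basic embedding lemmas. Section~\ref{es} gives a weighted form of the Erd\H{o}s--S\'os theorem, and Section~\ref{cleaning} gives two cleaning lemmas. Theorems~\ref{main} and~\ref{stable} are proved in Section~\ref{mainproof}, Theorem~\ref{exact} in Section~\ref{exactproof}, and Proposition~\ref{examples} in Section~\ref{constructions}.

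\bigskip

{\bf Notation and terminology.} We write $|H|$ for the number of edges of $H$, $H-X$ for the set of edges disjoint from $X$, and $\partial H$ for the family of $(r-1)$-sets contained in edges. Two vertices are {\em neighbors} if they lie in a common edge. For a function $d$ on vertices, $d(X)=\sum_{x\in X}d(x)$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $r$.

Embeddings are built in stages: a vertex of $F$ is {\em placed} on a vertex of $H$, which is then {\em used}. In an $n$-vertex $r$-graph three vertices lie in at most $n^{r-3}$ edges. Hence, for every $m$,
\begin{equation}\label{avoid}
\parbox{5.2in}{if more than $mn^{r-3}$ edges contain a given pair, then one of them avoids any prescribed set of at most $m$ other vertices.}
\end{equation}

\section{Trees and crosscuts}\label{trees}

\begin{lemm}\label{forest}
A linear forest with $k$ edges and a crosscut $S$ is contained in a linear tree with at most $2rk$ vertices in which $S$ is still a crosscut.
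\end{lemm}

\begin{proof}
Order the components. Join each to the next by an edge consisting of a vertex of $S$ from the former, a vertex outside $S$ from the latter, and $r-2$ new vertices.
\end{proof}

From here to the end of Section~\ref{mainproof}, $F$ is a linear tree with $m$ vertices, $S$ is a crosscut of $F$ of size $\sigma$, and $H$ is an $F$-free $r$-graph on $n$ vertices. We put
\[ R=m^2n^{r-2}. \]

Root $F$ at a vertex $s_1\in S$. In each edge, the vertex $p$ nearest the root is the {\em parent} and the others are the {\em children}. We call the edge a {\em child edge} of $p$ and the {\em parent edge} of each of its children. The {\em branch} of an edge is the subtree formed by that edge and all edges below it.

List the other vertices of $S$ as $s_2,\dots,s_\sigma$ in nondecreasing order of distance from $s_1$. For $i\ge2$, let $e_i$ be the parent edge of $s_i$ and let $u_i\notin S$ be the parent in $e_i$. Every edge is either some $e_i$ or a child edge of a vertex of $S$. The branch of $e_i$ contains no $s_j$ with $j<i$.

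\begin{lemm}\label{split}
Let $j\ge1$ and $\sigma>(r-1)(j-1)+1$. Then there are $s\in S$ and a set $X$ of vertices outside $S$, lying in distinct edges through $s$, with the following property. The branches of the child edges of the vertices of $X$ avoid $s$, contain at least $j$ vertices of $S$ in total, and contain at most $(r-1)^2(j-1)+1$ vertices of $S$ each.
\end{lemm}

\begin{proof}
Let $w(p)$ be the number of proper descendants of $p$ in $S$, so $w(s_1)=\sigma-1$. Choose $p$ as far from the root as possible with $w(p)>(r-1)(j-1)$. Every child $v$ of $p$ has $w(v)\le(r-1)(j-1)$.

If $p\notin S$, let $X=\{p\}$ and let $s$ be the vertex of $S$ in the parent edge of $p$. The branch of each child edge of $p$ has at most $1+(r-1)^2(j-1)$ vertices of $S$, and the total is $w(p)\ge j$.

If $p\in S$, let $s=p$. From each child edge of $p$ put into $X$ a child $v$ with $w(v)$ largest. Then $\sum_{v\in X}w(v)\ge w(p)/(r-1)>j-1$, and each term is at most $(r-1)(j-1)$.
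\end{proof}

\section{Cores in sparse hypergraphs}\label{cores}

We begin with a standard estimate; compare~\cite{FJ,KMV2}.

\begin{lemm}\label{shadow}
Every $G\subset H$ satisfies $|G|\le m|\partial G|$. In particular $|H|\le mn^{r-1}$.
\end{lemm}

\begin{proof}
Otherwise, repeatedly deleting the edges through an $(r-1)$-set of degree at most $m$ leaves a nonempty $G'$ in which every member of $\partial G'$ has degree more than $m$. In an edge of $G'$ through a vertex $x$, the other vertices can be exchanged one at a time for unused vertices. So $F$ embeds edge by edge.
\end{proof}

In this section and in Section~\ref{cleaning}, $V(H)=A\cup B$ is an arbitrary partition. Let $H_0$, $H_1$ and $H_2$ consist of the edges with no vertex, one vertex, and at least two vertices in $A$, respectively. Every member of $\partial H_2$ meets $A$, so
\begin{equation}\label{H2}
|H_2|\le m|A|n^{r-2}.
\end{equation}

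\begin{defi}
For $a\ge1$, an {\em $a$-core} is a nonempty $J\subset H_1$ such that

{\rm 1.} every pair $(\alpha,y)\in A\times B$ that lies in an edge of $J$ lies in more than $mn^{r-3}$ edges of $J$;

{\rm 2.} every vertex of $B\cap V(J)$ has, in $J$, at least $a$ neighbors in $A$.
\end{defi}

\begin{lemm}\label{greedy}
Let $J$ be an $a$-core, and suppose that part of $F$ is embedded. Let $F'$ be a subtree of $F$ with exactly one placed vertex $p$. Suppose that $p$ is placed on a vertex of $J$, which is in $A$ if $p\in S$ and in $B$ otherwise. If the number of used vertices of $A$ plus the number of unplaced vertices of $S$ in $F'$ is at most $a$, then the embedding extends to $F'$ inside $J$, with the new vertices of $S$ in $A$ and the other new vertices in $B$. In particular, there is no $\sigma$-core.
\end{lemm}

\begin{proof}
Add the edges of $F'$ one at a time, each attached at one placed vertex. If that vertex is on $y\in B$, then the new edge contains an unplaced vertex of $S$. So fewer than $a$ vertices of $A$ are used, and $y$ has an unused neighbor $\alpha\in A$ in $J$. If it is on $\alpha\in A$, then by (\ref{avoid}) $\alpha$ has an unused neighbor $y\in B$ in $J$. In both cases (\ref{avoid}) gives an edge of $J$ through $\alpha$ and $y$ that avoids all other used vertices.
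\end{proof}

\begin{defi}
A weighting $d:B\to\{0,1,\dots,\sigma-1\}$ is {\em admissible} if every $y$ with $d(y)<\sigma-1$ lies in a $(\sigma-1-d(y))$-core. Given $d$ and a partial embedding, the branch of $e_i$ {\em can be deferred} if $u_i$ is placed on a vertex $y\in B$ with $d(y)<i-1$.
\end{defi}

\begin{lemm}\label{defer}
Let $d$ be admissible. There is no embedding into $H_0$ of all of $F$ apart from some branches that can be deferred.
\end{lemm}

\begin{proof}
Given such an embedding, add the missing branches in decreasing order of $i$. Consider the branch of $e_i$, with $u_i$ on $y$. Its vertices in $S$, and those placed in $A$ so far, all have index at least $i$. Their number is therefore at most $\sigma-i+1\le\sigma-1-d(y)$, and Lemma~\ref{greedy} applies to a core containing $y$. We obtain $F\subset H$, a contradiction.
\end{proof}

Given an ordering $\prec$ of $B$, the {\em tail} of an edge $e\in H_1$ is the first vertex of $e\cap B$. The other $r-2$ vertices of $e\cap B$ are its {\em late vertices}.

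\begin{lemm}\label{peel}
There are an ordering $\prec$ of $B$, an admissible weighting $d$ that is nonincreasing along $\prec$, sets $P(y)\subset A$ for $y\in B$, and $H^*\subset H_1$ such that

{\rm (a)} $|H_1\setminus H^*|\le m|A|n^{r-2}$;

{\rm (b)} $|P(y)|\le\sigma-1-d(y)$, and every edge of $H^*$ with tail $y$ meets $P(y)$;

{\rm (c)} if $d(y)<\sigma-1$, then some $(\sigma-1-d(y))$-core contains all edges of $H^*$ with tail $y$.
\end{lemm}

\begin{proof}
Start with $H_1$ and repeat the following until $B$ is exhausted. First, as long as some pair in $A\times B$ lies in at least one and at most $mn^{r-3}$ remaining edges, discard those edges. Then choose a remaining $y\in B$ with the fewest neighbors in $A$ in the remaining family, and let $P(y)$ be the set of these neighbors. Remove $y$, and move the remaining edges through $y$ to $H^*$.

Let $\prec$ be the order of removal, and put $a(y)=\max_{y'\preceq y}|P(y')|$. When $y'$ is chosen and $P(y')\ne\emptyset$, the remaining family is a $|P(y')|$-core. It contains every $y\succeq y'$ and every edge of $H^*$ with such a tail. Thus $a(y)\le\sigma-1$ by Lemma~\ref{greedy}, and $d(y)=\sigma-1-a(y)$ is admissible and satisfies (b) and (c). Each pair causes a discard at most once, which gives (a).
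\end{proof}

For an $(r-1)$-set $T\subset B$, let $d^*(T)=\max_{y\in T}d(y)$, the weight of its first vertex. By (b), the number of edges of $H^*$ containing $T$ is $\sigma-1-d^*(T)-g(T)$ for some $g(T)\ge0$. Put
\[ W=d(B),\qquad \Lambda=\sum_Td^*(T),\qquad I=\sum_Tg(T). \]
Then
\begin{equation}\label{Hstar}
|H^*|=(\sigma-1)\binom{|B|}{r-1}-\Lambda-I
\qquad\mbox{and}\qquad
\frac{W}{r-1}\binom{|B|-1}{r-2}\le\Lambda\le Wn^{r-2}.
\end{equation}

\section{A weighted Erd\H{o}s--S\'os lemma}\label{es}

When the labels are $1,\dots,\ell$ and all weights equal $\ell$, the next lemma is the Erd\H{o}s--S\'os theorem. The proof is that of GPT-6 Astra (see~\cite{RS}). The only addition is that a vertex of weight $d$ is charged for at most $d$ edges of the tree.

\begin{lemm}\label{weighted}
Let $K$ be a graph tree with a distinguished edge $uv$, whose other edges have distinct positive integer labels. Let $G$ be a graph with nonnegative integer vertex weights $d$ such that $d(V(G))<2|G|$. Then there are a subtree $K'$ containing $uv$ and an embedding $\varphi:K'\to G$ such that every edge of $K\setminus K'$ with an end $p\in V(K')$ has label greater than $d(\varphi(p))$.
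\end{lemm}

\begin{proof}
Choose a random subset of a finite set $V_0$ by taking a uniformly random ordering and then an initial segment whose length is uniform in $\{0,\dots,|V_0|\}$. For an up-closed family $\mathcal A$, let $q(\mathcal A)$ be the probability that this subset is not in $\mathcal A$. Let $\mathcal A\circ\mathcal B$ consist of the sets containing disjoint members of $\mathcal A$ and $\mathcal B$. For up-closed $\mathcal A$ and $\mathcal B$,
\begin{equation}\label{subadd}
q(\mathcal A\circ\mathcal B)\le q(\mathcal A)+q(\mathcal B).
\end{equation}
Indeed, suppose the segment is in $\mathcal A$ but not in $\mathcal A\circ\mathcal B$. Write the ordering as $\pi_1\pi_2\pi_3$, where $\pi_1\pi_2$ is the segment and $\pi_1$ is the shortest initial segment in $\mathcal A$. Then $\pi_2\notin\mathcal B$. Map this outcome to the ordering $\pi_2\pi_1\pi_3$ with the segment $\pi_2$. The map is injective, since $\pi_1$ is the shortest initial segment of $\pi_1\pi_3$ in $\mathcal A$. This proves (\ref{subadd}).

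Let $V=V(G)$, let $y\in V$, and let $M$ be a rooted subtree of $K$ not containing $uv$. Define $\mathcal A(M,y)$ as the family of sets $Q\subset V\setminus\{y\}$ for which some subtree $M'$ of $M$ containing the root embeds in $Q\cup\{y\}$, with the root on $y$, so that the label condition of the lemma holds for $M\setminus M'$. For an ordered pair $(y,w)$ of adjacent vertices, let $q_{yw}(M)$ be the value of $q(\mathcal A(M,y))$ on the ground set $V\setminus\{y,w\}$. We show by induction on $|M|$ that
\begin{equation}\label{cost}
\sum_{(y,w)}q_{yw}(M)\le\sum_{e\in M}|\{y:d(y)\ge\mathrm{label}(e)\}|.
\end{equation}
If $M$ has no edge, both sides vanish. If the root has degree at least two, split $M$ at the root and use (\ref{subadd}).

Otherwise the root lies in one edge $e$. Let $M^-$ be the rest of $M$, rooted at the other end of $e$. If $d(y)<\mathrm{label}(e)$, then $q_{yw}(M)=0$ for all $w$. For any other $y$, order $V\setminus\{y\}$ at random and let $Q_w$ be the set of predecessors of $w$. It is distributed as the random subset of $V\setminus\{y,w\}$. If a neighbor $w$ of $y$ has $Q_w\in\mathcal A(M^-,w)$, then every later neighbor $w'$ has $Q_{w'}\in\mathcal A(M,y)$. Taking expectations,
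\[ \sum_{w\sim y}q_{yw}(M)\le1+\sum_{w\sim y}q_{wy}(M^-). \]
Summing over $y$ proves (\ref{cost}).

Let $K_u$ and $K_v$ be the components of $K-uv$, rooted at $u$ and $v$. Since the labels are distinct, (\ref{cost}) gives $\sum_{(y,w)}(q_{yw}(K_u)+q_{wy}(K_v))\le d(V)<2|G|$. So one of the $2|G|$ summands is less than $1$. By (\ref{subadd}), for this pair $V\setminus\{y,w\}$ contains disjoint members of $\mathcal A(K_u,y)$ and $\mathcal A(K_v,w)$. Together with $yw$ they give the embedding.
\end{proof}

\section{Cleaning lemmas}\label{cleaning}

The first lemma describes $H_0$ by two sparse digraphs. Given sets $C(y),D(y)\subset B\setminus\{y\}$, we call $y\to z$ a {\em $C$-arc} if $z\in C(y)$ and a {\em $D$-arc} if $z\in D(y)$. In both cases the arc {\em leaves} $y$.

\begin{lemm}\label{digraph}
Let $d$ be any admissible weighting. There are sets $C(y),D(y)\subset B\setminus\{y\}$ with $|C(y)|\le m$ and $|D(y)|\le2(r-1)d(y)$ such that the following hold.

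{\rm (a)} Every edge of $H_0$ containing no $D$-arc arises from one of its $(r-2)$-subsets by twice adding a vertex of $C(x)$, for some $x$ already present. In particular there are at most $r^2R$ such edges, and
\[ |H_0|\le 2r\,d(B)n^{r-2}+r^2R. \]

{\rm (b)} If $r=3$, then $B$ has an ordering with this property: if $xyw\in H_0$ contains a $D$-arc, and no arc inside $xyw$ is incident with $x$, then $xyw$ contains a $D$-arc leaving a vertex that precedes $x$.
\end{lemm}

\begin{proof}
A {\em marked edge} is an edge of $H_0$ with one vertex chosen as its {\em center}; the others are its {\em side vertices}. Start with all marked edges, and apply the following operations as long as possible, each at most once per vertex.
\begin{itemize}
\item If a set $C(x)\not\ni x$ of size at most $m$ meets all remaining marked edges with center $x$, delete them. We say $x$ {\em retires as a center}.
\item If a set $D(y)\not\ni y$ of size at most $2(r-1)d(y)$ meets all remaining marked edges with side vertex $y$, delete them. We say $y$ {\em retires as a side vertex}.
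\end{itemize}

Suppose some marked edge survives. We embed $F$ in surviving marked edges, with $S$ on centers and the other vertices on side vertices. As the first operation does not apply, a child edge of a placed vertex of $S$ can always be embedded. Place $s_1$ on a center. For $i=2,\dots,\sigma$ do the following, unless $e_i$ lies in a branch already deferred.

If $u_i$ is not yet placed, then its parent edge is a child edge of a placed vertex of $S$, and we embed that edge. Let $y$ be the image of $u_i$. If $d(y)<i-1$, defer the branch of $e_i$. Otherwise, since each step embeds at most two edges, at most $2(r-1)(i-1)\le2(r-1)d(y)$ vertices other than $y$ are used. As the second operation does not apply, we can embed $e_i$.

After step $\sigma$, the unembedded edges outside the deferred branches are child edges of placed vertices of $S$. Embedding them contradicts Lemma~\ref{defer}. So nothing survives, and every vertex retires in both roles.

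(a) If $e$ contains no $D$-arc, then each marking of $e$ was deleted when its center retired. So we may choose, for each vertex of $e$, a $C$-arc from it to another vertex of $e$. Either the chosen arcs contain a directed path on three vertices, or they form disjoint $2$-cycles, at least two since $r\ge3$. In both cases $e$ arises as described. The two estimates follow.

(b) Order $B$ by the time of first retirement in either role. Suppose $x$ first retires as a center. As $C(x)$ misses $\{y,w\}$, the marking with center $x$ was deleted earlier, when $y$ or $w$ retired as a side vertex. This gives the required arc.

Suppose instead that $x$ first retires as a side vertex. As $D(x)$ misses $\{y,w\}$, the markings with centers $y$ and $w$ were both deleted earlier. If one of them was deleted by the retirement of a side vertex, we again have the required arc. Otherwise $y$ and $w$ both precede $x$, and any $D$-arc in $xyw$ will do.
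\end{proof}

The second lemma concerns $H^*$, with the notation of Lemma~\ref{peel}. There the vertex of $A$ in an edge is restricted by the tail. We now restrict it by a late vertex as well.

\begin{lemm}\label{cover}
There are an ordering $<$ of $B$ and sets $U(x)\subset A$ of size at most $\sigma-1$, for $x\in B$, with the following property. Call $e\in H^*$ {\em covered} if it meets $U(x)$, where $x$ is the $<$-first late vertex of $e$. Then the number $E$ of uncovered edges of $H^*$ satisfies
\[ E=O(Wn^{r-2}+m|A|n^{r-2}+R). \]
\end{lemm}

\begin{proof}
Let $\kappa=(r-1)^2$. We delete edges from a family $G$, initially $H^*$. For an $(r-2)$-set $Z\subset B$, let $G_Z$ be the bipartite graph of pairs $(y,\alpha)\in B\times A$ such that $Z\cup\{y,\alpha\}$ is an edge of $G$ with tail $y$. A nonempty subgraph of $G_Z$ is {\em thick} if each of its vertices $y\in B$ has degree more than $\kappa d(y)$ and each of its vertices in $A$ has degree at least $m$. Deleting vertices of small degree shows that a subgraph of $G_Z$ with no thick subgraph has at most $\kappa W+m|A|$ edges. Apply the following operations as long as possible.
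\begin{itemize}
\item If at least one and at most $mn^{r-3}$ edges of $G$ have tail $y$ and contain $\alpha\in A$, delete them.
\item Suppose $x\in B$ has not retired, and some $U\not\ni x$ with $|U|\le m$ and $|U\cap A|\le\sigma-1$ is such that $G_Z-U$ has no thick subgraph for any $Z\ni x$ disjoint from $U$. Then {\em retire} $x$, put $U(x)=U\cap A$, and delete all edges in which $x$ is late.
\end{itemize}
Suppose first that $G$ becomes empty. Then all vertices retire; let $<$ be the order of retirement. The first operation deletes at most $m|A|n^{r-2}$ edges in all. Of the edges deleted when $x$ retires, those meeting $U\cap A$ are covered. At most $m\sigma n^{r-3}$ meet $U\cap B$, by Lemma~\ref{peel}(b), and at most $n^{r-3}(\kappa W+m|A|)$ avoid $U$. Summing over $x$ proves the lemma.

It remains to show that a nonempty final $G$ yields a copy of $F$. Let $y_0$ be a tail of $G$ of least weight, and write $d(y_0)=j-1$ and $q=\kappa(j-1)+1$.

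\medskip
$(*)$ {\em Suppose part of $F$ is embedded, with the vertices of $S$ in $A$ and the others in $B$. Let $F'$ be a subtree with at most $q$ vertices in $S$ and exactly one placed vertex, which is on a late vertex of $G$. Then the embedding extends to $F'$ in the same manner.}
\medskip

We add the edges of $F'$ one at a time. Each new vertex goes on a late vertex of $G$ or on a vertex of a thick graph chosen during the process. There are three possibilities for the vertex at which the next edge is attached.

If it is on a late vertex $x$, then the edge has an unplaced vertex of $S$, so at most $\sigma-1$ vertices of $A$ are used. Let $U$ be the set of used vertices other than $x$. As $x$ has not retired, we can choose $Z\ni x$ disjoint from $U$ and a thick graph in $G_Z-U$. Use $Z$ together with any edge of this graph.

If it is on a vertex $y\in B$ of a thick graph, then $y$ has at least $q$ neighbors in that graph. They were all unused when the graph was chosen, and fewer than $q$ vertices of $A$ have been used since. So some neighbor $\alpha$ is unused. If it is on a vertex $\alpha\in A$ of a thick graph, then $\alpha$ has an unused neighbor $y$ there, as its degree is at least $m$. In these two cases, (\ref{avoid}) and the first operation give an edge of $G$ with tail $y$ that contains $\alpha$ and avoids the other used vertices. This proves $(*)$.

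If $\sigma\le(r-1)(j-1)+1$, then $\sigma\le q$. Place a vertex outside $S$ on a late vertex, and $(*)$ embeds all of $F$. Otherwise take $s$ and $X$ from Lemma~\ref{split}. Let $F_0$ be the tree left when the branches described there are removed. It has at most $\sigma-j$ vertices in $S$.

Choose $\alpha_0\in A$ in an edge of $G$ with tail $y_0$. More than $mn^{r-3}$ edges of $G$ have tail $y_0$ and contain $\alpha_0$, so these edges have more than $m$ late vertices in total. By Lemma~\ref{peel}(c) they lie in a $(\sigma-j)$-core $J$. Place $s$ on $\alpha_0$, and place $X$ on distinct late vertices of these edges. By (\ref{avoid}), the edges of $F_0$ joining $s$ to $X$ can be embedded in $J$, and Lemma~\ref{greedy} then embeds the rest of $F_0$ in $J$. Finally $(*)$ adds the removed branches one by one. Thus $F\subset H$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{stable}}\label{mainproof}

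By Lemma~\ref{forest}, it is enough to prove Theorem~\ref{stable} for the tree $F$ fixed in Section~\ref{trees}, with $\sigma=|S|$ in place of $\sigma(F)$ and $m$ in place of $k$. We shall choose a small $\varepsilon>0$ and then a large $L$, both depending only on $r$. Until they are fixed, constants in $O(\cdot)$ are independent of them, while constants in $O^*(\cdot)$ may depend on them. We may assume that $n$ is large in terms of $r$, $\varepsilon$ and $L$, since otherwise $|H|=O^*(R)$ by Lemma~\ref{shadow} and we can take $A_0=\emptyset$.

Call a pair of vertices {\em heavy} if it lies in more than $Lmn^{r-3}$ edges of $H$, and {\em light} otherwise. Let $A$ be the set of vertices lying in at least $\varepsilon n$ heavy pairs, and let $B=V(H)\setminus A$ and $N=|B|$. By Lemma~\ref{shadow} there are at most $r^2n^2/2L$ heavy pairs. So for large $L$ we have $|A|\le\varepsilon n/4$ and $N\ge n/2$.

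Apply Lemma~\ref{peel} to this partition, and apply Lemmas~\ref{digraph} and~\ref{cover} with the resulting weighting $d$. Note that $W\le mn$.

\subsection{The edges avoiding $A$}

Call $e\in H_0$ {\em clean} if it contains exactly one heavy pair, this pair forms a $D$-arc, and no other pair in $e$ forms a $C$-arc or a $D$-arc. The $r-2$ vertices outside the heavy pair are the {\em outer vertices} of $e$.

\begin{claim}\label{c1}
All but $O(\varepsilon Wn^{r-2})+O^*(R)$ edges of $H_0$ are clean.
\end{claim}

\begin{proof}
At most $r^2R$ edges contain no $D$-arc. There are $O(mn)$ arcs, so $O(LR)$ edges contain a light pair that forms an arc. Any other edge that is not clean contains a heavy $D$-arc and a second heavy pair. There are $O(W)$ choices for the arc. Every vertex of $B$ is in fewer than $\varepsilon n$ heavy pairs. So, whether or not the second pair meets the arc, there are $O(\varepsilon n^{r-2})$ ways to complete the edge.
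\end{proof}

\begin{claim}\label{c2}
For some $\delta>0$ depending only on $r$, the number of clean edges is at most $\Lambda-\delta Wn^{r-2}+O^*(R)$.
\end{claim}

\begin{proof}
We delete edges from a family $G$, initially the family of clean edges, and retire vertices of $B$ as we go. Vertices not yet retired are {\em active}. For an $(r-2)$-set $Z$, let $G_Z$ now be the graph formed by the heavy pairs of the edges of $G$ whose outer vertices form $Z$. Define current weights $d'$ as follows. If $r=3$, then $d'=d$ throughout. If $r\ge4$, then $d'(y)=d(y)$ for retired $y$ and $d'(y)=0$ for active $y$. Apply the following operations as long as possible.
\begin{itemize}
\item If a heavy pair lies in at least one and at most $mn^{r-3}$ edges of $G$, delete them.
\item Suppose $x$ is active, and some $U\not\ni x$ with $|U|\le m$ satisfies $2|G_Z-U|\le d'(B)$ for all $Z\ni x$ disjoint from $U$. Then retire $x$ and delete all edges in which $x$ is outer.
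\end{itemize}

{\bf The final family is empty.} Suppose not, and place $s_1$ on an active vertex. We describe how to embed a child edge $e$ of a vertex $p$ placed on an active vertex $x$, provided $p\in S$ or $r\ge4$.

Under this proviso $e$ has two children $u,v\notin S$. For each $i\ge2$ fix a child $v_i\notin S$ in $e_i$. Let $K$ be the smallest graph tree that contains the edge $uv$ and contains the edge $u_iv_i$ whenever it contains $u_i$. Give $u_iv_i$ the label $i-1$. Let $U$ be the set of used vertices other than $x$. Since $x$ is active, some $Z\ni x$ disjoint from $U$ has $2|G_Z-U|>d'(B)$. Lemma~\ref{weighted}, with the weights $d'$, gives $K'\subset K$ and $\varphi:K'\to G_Z-U$. Embed $e$ on $Z\cup\{\varphi(u),\varphi(v)\}$, and place the other vertices of $K'$ by $\varphi$.

Next, for each edge $u_iv_i$ of $K'$, embed $e_i$ in an edge of $G$ through $\varphi(u_i)\varphi(v_i)$ with unused outer vertices. This is possible by (\ref{avoid}), as the first operation does not apply. Every newly placed vertex outside $K'$ is on an active vertex, and if $r=3$ it belongs to $S$. So its child edges can be treated in the same way as $e$.

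Each unembedded child edge of a vertex of $K'$ is an $e_i$ with $d'(\varphi(u_i))<i-1$. If $r=3$ or $\varphi(u_i)$ is retired, we defer its branch. Otherwise $r\ge4$ and $u_i$ is on an active vertex, so $e_i$ too can be treated in the same way as $e$. Continuing, we embed all of $F$ except for deferred branches. This contradicts Lemma~\ref{defer}.

\medskip
{\bf Counting the deleted edges.} The first operation deletes $O(R)$ edges in all, since each heavy pair involved is a $D$-arc. An outer vertex is in light pairs only within its edge. So at most $Lm^2n^{r-3}$ of the edges deleted when $x$ retires meet $U$, and this contributes $O(LR)$ in total. The other edges deleted with $x$ number at most $d'(B)/2$ for each $(r-2)$-set $Z\ni x$ of active vertices.

Let $r\ge4$. Here $d'(B)$ is the weight of the vertices retired before $x$. For each such vertex $y$, charge $d(y)/2$ to the set $T=Z\cup\{y\}$. Each $T$ is charged at most once, because $y$ and $x$ must be its first two vertices to retire. So there are at most $\Lambda/2+O^*(R)$ clean edges, and the claim follows from (\ref{Hstar}).

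Let $r=3$. At most $W/2+Lm^2$ edges are deleted with each $x$. Let $Y$ consist of the first $z=\lfloor N/32\rfloor$ vertices in the ordering of Lemma~\ref{digraph}(b). By that lemma, each $x\in Y$ is outer in at most $4d(Y)$ clean edges. Also, using $\max\{a,b\}=(a+b+|a-b|)/2$,
\[ \Lambda\ \ge\ \frac{(N-1)W}2+\frac12\sum_{y\in Y,\,x\in B\setminus Y}(d(y)-d(x))\ =\ \frac{(N-1)W}2+\frac{Nd(Y)-zW}2, \]
and of course $\Lambda\ge(N-1)W/2$.

If $d(Y)\le W/16$, then there are at most $(N-z)W/2+zW/4+O^*(R)$ clean edges. If $d(Y)>W/16$, then there are at most $NW/2+O^*(R)$, while $\Lambda\ge(N-1)W/2+NW/64$. In both cases the number of clean edges is at most $\Lambda-NW/128+O^*(R)$.
\end{proof}

Now fix $\varepsilon$ so small that Claims~\ref{c1} and~\ref{c2} give
\begin{equation}\label{H0}
|H_0|\le\Lambda-\tfrac\delta2Wn^{r-2}+O^*(R).
\end{equation}

\subsection{The size of $A$}

\begin{claim}\label{c3}
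If $L$ is large enough, then $\displaystyle m|A|n^{r-2}\le O\Big(\frac{I+Wn^{r-2}}{\varepsilon L}\Big)+O^*(R)$.
\end{claim}

\begin{proof}
Obtain $B'$ from $B$ by removing the last $\lfloor\varepsilon n/4\rfloor$ vertices in $\prec$. Let $t(y)$ be the number of $(r-1)$-subsets of $B$ whose $\prec$-first vertex is $y$. There is $\eta>0$, depending only on $r$ and $\varepsilon$, such that $t(y)\ge2\eta n^{r-2}$ for all $y\in B'$. Call $\alpha\in A$ {\em popular} if it lies in more than $\eta n$ of the sets $U(x)$ of Lemma~\ref{cover}. At most $m/\eta$ vertices are popular.

Let $y\in B'$, and let $\alpha\in P(y)$ be unpopular. At most $\eta n^{r-2}\le t(y)/2$ covered edges have tail $y$ and contain $\alpha$. So at least half of the $t(y)$ sets $T\cup\{\alpha\}$, where $T$ has first vertex $y$, are outside $H^*$ or are uncovered edges. For each such $T$, at most $g(T)$ vertices $\alpha\in P(y)$ have $T\cup\{\alpha\}\notin H^*$. Summing over $y$ and $\alpha$, we find that at most $2(I+E)$ edges of $H^*$ meet $B'$ and contain an unpopular vertex of $A$.

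On the other hand, each $\alpha\in A$ forms heavy pairs with at least $\varepsilon n/2$ vertices of $B'$. So it lies in at least $\varepsilon Lmn^{r-2}/2r$ edges of $H$ meeting $B'$. Summing over unpopular $\alpha$, and using (\ref{H2}) and Lemmas~\ref{peel}(a) and~\ref{cover},
\begin{align*}
\Big(|A|-\frac m\eta\Big)\frac{\varepsilon Lmn^{r-2}}{2r}&\le r|H_2|+|H_1\setminus H^*|+2(I+E)\\
&=O(I+Wn^{r-2}+m|A|n^{r-2}+R).
\end{align*}
For large $L$, the term $m|A|n^{r-2}$ on the right is absorbed by the left side.
\end{proof}

Adding (\ref{H2}), Lemma~\ref{peel}(a), (\ref{Hstar}) and (\ref{H0}), we get
\[ |H|\le(\sigma-1)\binom n{r-1}-I-\tfrac\delta2Wn^{r-2}+2m|A|n^{r-2}+O^*(R). \]
Fix $L$ large. All constants now depend only on $r$, and Claim~\ref{c3} gives a constant $C'$ with
\begin{equation}\label{total}
|H|\le(\sigma-1)\binom n{r-1}-\tfrac12I-\tfrac\delta4Wn^{r-2}+C'R.
\end{equation}
This proves Theorem~\ref{main}.

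\subsection{Finding the set $A_0$}

Put $\Delta=(\sigma-1)\binom n{r-1}-|H|+(C'+1)R$. We need a set $A_0$ of size at most $\sigma-1$ with $|H-A_0|=O(\Delta)$. By (\ref{total}), each of $I$, $Wn^{r-2}$ and $R$ is $O(\Delta)$. Hence so are $\Lambda$, $m|A|n^{r-2}$ and $E$. For an $(r-1)$-set $T\subset B$, let $h(T)\ge0$ be $\sigma-1$ minus the number of covered edges containing $T$. By (\ref{Hstar}),
\[ \sum_Th(T)=\Lambda+I+E=O(\Delta). \]

Let $Y$ now consist of the first $\lfloor N/2\rfloor$ vertices in $\prec$. Split $B\setminus Y$ into parts $Q_1,Q_2$ of nearly equal size, with $Q_1$ preceding $Q_2$ in $<$. If $T$ consists of $y\in Y$, $x\in Q_1$ and $r-3$ vertices of $Q_2$, then $h(T)\ge\sigma-1-|P(y)\cap U(x)|$. By averaging, there is $x\in Q_1$ for which $A_0=U(x)$ satisfies
\begin{equation}\label{close}
\sum_{y\in Y}\big(\sigma-1-|P(y)\cap A_0|\big)=O(\Delta/n^{r-2}).
\end{equation}
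Let $\mathcal T$ be the family of $(r-1)$-subsets of $B$ that meet $Y$, and let $\mu(T)$ be the number of $\alpha\in A_0$ with $T\cup\{\alpha\}\in H$. If $T\in\mathcal T$ has first vertex $y$, then $y\in Y$ and $\mu(T)\ge\sigma-1-h(T)-|P(y)\setminus A_0|$. Since $|P(y)|\le\sigma-1$, (\ref{close}) gives
\[ \sum_{T\in\mathcal T}(\sigma-1-\mu(T))=O(\Delta). \]

Apply Lemma~\ref{peel} again, this time to the partition into $A_0$ and $B_0=V(H)\setminus A_0$, and call the resulting admissible weighting $d_0$. At most $m|A_0|n^{r-2}\le R$ edges are discarded, and each $T$ lies in at most $\sigma-1-\max_{y\in T}d_0(y)$ retained edges. Therefore
\[ \sum_{T\in\mathcal T}\max_{y\in T}d_0(y)\le\sum_{T\in\mathcal T}(\sigma-1-\mu(T))+R=O(\Delta). \]
Every vertex of $B$ lies in $\Omega(n^{r-2})$ members of $\mathcal T$, so $d_0(B)n^{r-2}=O(\Delta)$. Also $d_0(A\setminus A_0)n^{r-2}\le m|A|n^{r-2}=O(\Delta)$. Lemma~\ref{digraph}(a), applied to the new partition, now gives $|H-A_0|=O(\Delta)$. This proves Theorem~\ref{stable}. \qed

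\section{Proof of Theorem \ref{exact}}\label{exactproof}

Let $F$ be a leaf-critical linear forest with $k$ edges. Choose a minimum crosscut $S$ and an edge $f$ with two vertices of degree one, one of them in $S$. Put $t=|S|-1$. If $t=0$, then $F$ is a single edge and the theorem is trivial, so assume $t\ge1$. The earlier lemmas will be applied to the tree given by Lemma~\ref{forest}, which has $m\le2rk$ vertices.

Let $H$ be $F$-free on $n\ge C_rk^2$ vertices, with $C_r$ large, and suppose that
\[ |H|\ge\binom nr-\binom{n-t}r\ge t\binom n{r-1}-t^2n^{r-2}. \]
We show that $H$ consists of all $r$-sets meeting some $t$-set. This suffices, since that family is $F$-free exactly when $\tau(F)>t$.

By Theorem~\ref{stable} there is a $t$-set $A$ for which $H_0=H-A$ has $O(k^2n^{r-2})$ edges. Let $B=V(H)\setminus A$, and let $M$ be the number of $r$-sets that meet $A$ and are not in $H$. Then $M\le|H_0|$.

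Call $(\alpha,y)\in A\times B$ {\em bad} if it lies in fewer than $\frac12\binom{n-t-1}{r-2}$ edges of $H_1$. Let $b(y)$ be the number of bad pairs containing $y$, and put $\beta=b(B)$ and $Y=\{y:b(y)>0\}$. Counting missing edges gives
\begin{equation}\label{missing}
|H_0|\ge M=\Omega(\beta n^{r-2}),
\end{equation}
so $|Y|\le\beta=O(k^2)$.

As $n\ge C_rk^2$, every pair that is not bad lies in more than $mn^{r-3}$ edges of $H_1$ whose other $r-2$ vertices avoid $Y$. Hence $J=H_1-Y$ is a $t$-core containing all of $B\setminus Y$. For $y\in Y$ with $b(y)<t$, add to $J$ the edges of $H_1$ that meet $Y$ exactly in $y$ and contain no bad pair. The result is a $(t-b(y))$-core containing $y$. Thus $b$ is an admissible weighting.

Suppose some $e\in H_0$ has at least $r-2$ vertices outside $Y$. Embed $f$ on $e$, placing all its vertices other than the two chosen ones outside $Y$. The other edges of $F$ form subtrees, each meeting $f$ in at most one vertex, with $t$ vertices of $S$ in total. Lemma~\ref{greedy} embeds them in $J$; a subtree disjoint from $f$ is started at any unused vertex of $B\setminus Y$. This contradiction shows that every edge of $H_0$ has at least three vertices in $Y$.

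Apply Lemma~\ref{digraph} with the weighting $b$. There are $O(\beta)$ $D$-arcs, and an edge containing one has a further vertex in $Y$. So $O(\beta^2n^{r-3})$ edges of $H_0$ contain a $D$-arc. For each other edge, the $(r-2)$-set in Lemma~\ref{digraph}(a) meets $Y$, so there are $O(\beta m^2n^{r-3})$ of these. Therefore $|H_0|=O(\beta k^2n^{r-3})$. For large $C_r$ this contradicts (\ref{missing}) unless $\beta=0$. Thus $H_0=\emptyset$ and $M=0$, as required. \qed

\section{Proof of Proposition \ref{examples}}\label{constructions}

(a) Let $G$ consist of a triangle $x_1x_2x_3$, three edges $x_ih_i$, and $D$ leaves attached to each $h_i$. The vertices $h_1,h_2,h_3$ and the three vertices added to the edges of the triangle form a crosscut of $G^+$.

Split $n$ vertices into sets $X$ and $Y$ of size $n/2+O(1)$, with a $D$-regular bipartite graph $\Gamma$ on $Y$. Let $H$ consist of the triples formed by a vertex of $X$ and an edge of $\Gamma$. Then $|H|\sim Dn^2/8$. A vertex of $Y$ lies in at most $D$ edges that pairwise share only that vertex. So in a copy of $G^+$ each $h_i$ is in $X$, and hence each $x_i$ is in $Y$. But then $x_1x_2x_3$ is a triangle in $\Gamma$, which is impossible.

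\medskip
(b) Let $G$ consist of a path $h_1uvh_2$ with five leaves attached to each $h_i$, and let $e=uv$. There are three disjoint edges in $G^+$, and $h_1$, $h_2$ and the vertex added to $e$ form a crosscut. So $\tau(G^+)=\sigma(G^+)=3$, while $\sigma((G-e)^+)=2$.

Split $n$ vertices into sets $A$, $Z$ and $X$ with $|A|=2$ and $|Z|=6$. Let $H$ consist of the triples inside $A\cup X$ that meet $A$, and the triples with two vertices in $Z$ and one in $X$. Then
\[ |H|=(n-8)^2+15(n-8)=\binom n3-\binom{n-2}3+3n-60. \]
A vertex outside $A$ lies in at most five edges that pairwise share only that vertex. So in a copy of $G^+$ we have $\{h_1,h_2\}=A$, and consequently $u,v\in X$. Every edge of $H$ through $u$ and $v$ then contains $h_1$ or $h_2$, a contradiction. \qed

\section{Concluding Remarks}

$\bullet$ We have not determined $\ex_r(n,F)$ exactly for every linear forest. Proposition~\ref{examples}(b) shows that for $r=3$ it can pay to cut some vertices off from $A$ altogether, even when $F$ has a critical edge. A general formula would have to account for such configurations, as well as for the extremal systems for stars in~\cite{CF}.

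\medskip
\noindent
$\bullet$ The condition $n\ge C_rk^2$ in Theorem~\ref{exact} need not be optimal for a given $F$. By (\ref{lower}), for $\sigma\ge2$ and $n\ge rk$ the conclusion requires $n=\Omega(k^2/\sigma)$. It would be interesting to know whether $n\ge C_rk$ suffices for paths of odd length, for every $r\ge3$. For large $r$ this is proved in~\cite{KLLM}.

\end{document}
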